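\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thmIntr}{Theorem}
\renewcommand{\thethmIntr}{\Alph{thmIntr}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}\newcommand{\bQ}{\mathbb Q}\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}\newcommand{\bP}{\mathbb P}\newcommand{\bF}{\mathbb F}
\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cR}{\mathcal R}\newcommand{\cT}{\mathcal T}
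\newcommand{\cZ}{\mathcal Z}\newcommand{\GP}{\mathcal{GP}}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Br}{Br}

\title[Monodromy of the Prym map and Noether--Lefschetz divisors]{Monodromy of the Prym map and Noether--Lefschetz divisors in genus 6}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lahoz, Naranjo, Rojas and Spelta showed that, over the image of the divisor of odd semicanonical pencils, the Prym map $\cP_6$ has monodromy $WD_5$ and splits into components of degrees 1, 10 and 16. We identify the component of degree 16 in terms of contact quartics of plane sextics. We then extend their theorem to all Noether--Lefschetz divisors of $\cM_6$, finding the components, degrees and monodromy group in every case. Finally we prove a converse. For an arbitrary irreducible divisor of $\cM_6$, the least degree of $\cP_6$ on a component of its preimage is 1, 2, 3, 10 or 15, and we list all the divisors for which it is 10 or 15.
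\end{abstract}

\maketitle

\section{Introduction}

A general principally polarized abelian fivefold is a Prym variety in exactly 27 ways \cite{DS}. Donagi's tetragonal construction arranges these 27 points of $\cR_6$ like the lines of a cubic surface, and the monodromy group of the Prym map $\cP_6\colon\cR_6\to\cA_5$ is $WE_6$ \cite{Do}. Over a divisor of $\cA_5$ the group can drop. We study this for the divisors that come from $\cM_6$ through the forgetful map $\pi\colon\cR_6\to\cM_6$.

Some examples are known. The preimage of the Gieseker--Petri divisor $\GP$ has degree 15 over the branch divisor of $\cP_6$ (\cite{Do,FGSV}). The preimage of the divisor $\cT_6$ of curves with a semicanonical pencil has two components $\cT_6^e$ and $\cT_6^o$ \cite{MR}, and $\cP_6$ has degree 27 on the first \cite{LNR}. For $\cZ=\overline{\cP_6(\cT_6^o)}$, Lahoz, Naranjo, Rojas and Spelta \cite{LNRS} proved that
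\begin{equation}\label{eq:LNRS}
\cP_6^{-1}(\cZ)=\cT_6^o\cup\pi^{-1}\cD\cup\cL,
\end{equation}
with irreducible components of degrees 1, 10, 16 and monodromy group $WD_5$. Here $\cD$ is the divisor of plane sextics with a tritangent line. The component $\cL$ is obtained there as an orbit of the monodromy, and is not described.

Our results use a K3 surface. A general curve $C$ of genus 6 lies in $|-2K_Y|$, where $Y$ is the smooth quintic del Pezzo surface. Let $X\to Y$ be the double cover branched along $C$, and $\iota$ its involution. A line bundle $w$ on $X$ is \emph{anti-invariant} if $\iota^*w\cong w^{-1}$; then $w|_C\in JC[2]$.

\begin{thmIntr}\label{thmA}
The divisor $\cL$ is the closure of each of the following loci of pairs $(C,\eta)\in\cR_6$ with $C\in|-2K_Y|$:
\begin{enumerate}
\item $\eta=w|_C$ for an anti-invariant line bundle $w$ on $X$ with $w^2=-10$.
\item A plane sextic model of $C$ has an everywhere tangent quartic, missing its singular points, whose preimage in $X$ consists of two smooth rational curves exchanged by $\iota$; and $\eta=\cO_C(\Delta)\otimes\cO_{\bP^2}(-2)$, where $2\Delta$ is the divisor cut by the quartic.
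\end{enumerate}
Moreover, $\pi|_\cL$ is birational onto its image.
\end{thmIntr}

The decomposition \eqref{eq:LNRS} belongs to an infinite series. The curves for which $X$ has a nontrivial anti-invariant line bundle fill the \emph{Noether--Lefschetz divisors} $\cN_{n,k}\subset\cM_6$, $n\geq2$. Here $w$ is primitive with $w^2=-2n$, and $k\in\{0,\dots,5\}$ is its \emph{type}, which is either $0$ or congruent to $n$ modulo 4 (see \S\ref{sec:NL}). For example, $\GP=\cN_{2,2}$, $\cT_6=\cN_{5,5}$ and $\cD=\cN_{5,1}$. For two types, the preimage in $\cR_6$ splits:
\[
\pi^{-1}\cN_{n,0}=\cL_n\cup\cN^e_{n,0}\cup\cN^o_{n,0},\qquad
\pi^{-1}\cN_{n,5}=\cN^e_{n,5}\cup\cN^o_{n,5}.
\]
In type 0, the divisor $\cL_n$ is defined by $\eta=w|_C$, and the other $\eta$ are sorted by the parity of the Weil pairing $\langle\eta,w|_C\rangle$. In type 5, the class $w$ determines a theta-characteristic $\vartheta$, and we sort by the parity of $h^0(\vartheta)+h^0(\vartheta\otimes\eta)$.

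\begin{thmIntr}\label{thmB}
The divisor $\cL_2$ is the ramification divisor of $\cP_6$. For $n\geq3$ let $\cZ_n=\overline{\cP_6(\cL_n)}$. The irreducible components of $\cP_6^{-1}(\cZ_n)$, their degrees over $\cZ_n$ and the monodromy group are as follows:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|c|c}
n\bmod 4&\text{components}&\text{degrees}&\text{monodromy}\\\hline
0&\cN^o_{n/4,0},\ \ \pi^{-1}\cN_{n,4},\ \ \cL_n&1,\ 10,\ 16&WD_5\\
1&\cN^o_{n,5},\ \ \pi^{-1}\cN_{n,1},\ \ \cL_n&1,\ 10,\ 16&WD_5\\
2&\pi^{-1}\cN_{n,2},\ \ \cL_n&15,\ 12&\mathfrak S_6\times\bZ/2\\
3&\pi^{-1}\cN_{n,3},\ \ \cL_n&15,\ 12&\mathfrak S_6\times\bZ/2
\end{array}
\]
For $n=4$ one uses Beauville's proper Prym map, and $\cN^o_{1,0}$ stands for the boundary divisor $\Delta_0^{\rm ram}$. The remaining divisors $\cN^e_{n,0}$ and $\cN^e_{n,5}$ are irreducible, of degree $27$ over their images, with monodromy $WE_6$.
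\end{thmIntr}

The main theorem of \cite{LNRS} is the case $n=5$. Our last result shows that the list contains every divisor which behaves like $\cD$. For an irreducible divisor $B\subset\cM_6$, let $d(B)$ be the least degree of $\cP_6$ on an irreducible component of $\pi^{-1}B$. When $\pi^{-1}B$ is irreducible, this is just $\deg(\cP_6|_{\pi^{-1}B})$.

\begin{thmIntr}\label{thmC}
For every irreducible divisor $B\subset\cM_6$ one has $d(B)\in\{1,2,3,10,15\}$, and all five values occur. Furthermore:
\begin{enumerate}
\item $d(B)=10$ if and only if $B$ is one of the divisors $\cN_{n,1}$, $\cN_{n,4}$.
\item $d(B)=15$ if and only if $B$ is one of the divisors $\cN_{n,2}$, $\cN_{n,3}$.
\end{enumerate}
\end{thmIntr}

The argument runs as follows. We start from the period map of Artebani and Kond\=o \cite{AK}. A point $\eta$ of order two determines a sublattice $\Lambda$ of index two in the anti-invariant cohomology of $X$ (Section~\ref{sec:periods}). The tetragonal construction preserves the Hodge structure of $\Lambda$ (Section~\ref{sec:tetr}); this step builds on van Geemen's observation \cite{vG} that Recillas' construction is tied to 2-torsion Brauer classes on elliptic K3 surfaces. The points of a fiber of $\cP_6$ then become the 27 even overlattices of index two of $\Lambda$, and Theorems~\ref{thmA} and~\ref{thmB} reduce to lattice theory (Section~\ref{sec:mon}). Theorem~\ref{thmA} is the counterpart for $n=5$ of the description of the ramification divisor by totally tangent conics in \cite{FGSV}.

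For Theorem~\ref{thmC} we show that any other divisor with $d(B)\geq4$ would produce an infinite chain of lattices inside a finite orbit (Section~\ref{sec:conv}). The guiding principle, that a subvariety contained in suitable Hecke translates of itself is special, comes from work on the Andr\'e--Oort conjecture such as \cite{EY}.

\section{Preliminaries}

We work over $\bC$. The degree of a map on a subvariety means its degree onto its image.

\subsection{The Prym map in genus 6}\label{sec:prym}
Recillas' construction \cite{Re} matches general pairs $(C,M)$, where $M$ is a $g^1_4$ on a curve of genus 6, with general pairs $(R,\mu)$, where $R$ is a trigonal curve of genus 7 and $0\neq\mu\in JR[2]$. A point of $R$ is a partition of a divisor of $|M|$ into two pairs, and a point of the double cover defined by $\mu$ is a choice of one of these pairs. We write $C=C_\mu$. By \cite[Lemma 5.5]{Do}, a tetragonally related triple $(C_i,\eta_i,M_i)$, $i=1,2,3$, amounts to a curve $R$ with an isotropic subgroup $\{0,\mu_1,\mu_2,\mu_3\}\subset JR[2]$. Here $C_i=C_{\mu_i}$, and $\eta_i$ is the class of $\mu_j$, $j\neq i$, in $\mu_i^\perp/\mu_i=JC_i[2]$.

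\begin{thm}[\cite{DS,Do,FGSV}]\label{thm:prym}
\leavevmode
\begin{enumerate}
\item The map $\cP_6$ has degree $27$ and monodromy $WE_6$. On a general fiber, the tetragonal relation is the incidence relation of the $27$ lines.
\item The ramification divisor $\cQ\subset\cR_6$ is irreducible and dominates a divisor of $\cA_5$. The divisor $\pi^{-1}\GP$ is irreducible, and $\cP_6$ has degree $15$ on it.
\end{enumerate}
\end{thm}

Thus $\cP_6$ is quasi-finite outside $\cQ$ and contracts no divisor of $\cR_6$. We denote by $\cP_6'\colon\cR_6'\to\cA_5$ its proper extension \cite{Be}. Every boundary divisor of $\cR_6'$ other than $\Delta_0^{\rm ram}$ maps to Jacobians or to products, and so is contracted.

\subsection{Lattices}
Root lattices are negative definite and $U$ is the hyperbolic plane. Let $L$ be an even lattice of signature $(2,m)$ which contains $U^2$ and satisfies $2L^\vee\subset L$. The group $A_L=L^\vee/L$ carries a quadratic form $q$ with values in $\bQ/2\bZ$ and a bilinear form $b$ with values in $\bQ/\bZ$. Its \emph{characteristic element} is the unique $\kappa$ such that $b(\kappa,y)=b(y,y)$ for all $y$. For a primitive $w\in L$, let $w^*\in A_L$ be the class of $w/2$ if $w\in2L^\vee$, and $0$ otherwise.

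Let $O^+(L)$ be the group of isometries preserving a component $\Omega$ of the period domain, and $\widetilde O^+(L)$ the subgroup acting trivially on $A_L$. We use two standard facts:
\begin{enumerate}
\item[(L1)] The map $O^+(L)\to O(A_L)$ is onto (\cite[Theorem 1.14.2]{Ni}; the isometry $-1_U\oplus1$ exchanges the components of the period domain).
\item[(L2)] The $\widetilde O^+(L)$-orbit of a primitive vector $w$ is determined by $w^2$ and $w^*$ (Eichler's criterion, \cite[Proposition 3.3]{GHS}).
\end{enumerate}

\begin{lem}\label{lem:pm}
Suppose that $L$ has odd rank and that $x\in\Omega$ is orthogonal to no nonzero vector of $L$. Then the only Hodge isometries of $(L_\bQ,x)$ are $\pm1$.
\end{lem}
\begin{proof}
In odd dimension an isometry has $1$ or $-1$ as an eigenvalue. The eigenspace is a nonzero Hodge substructure, and $(L_\bQ,x)$ is irreducible.
\end{proof}

\subsection{K3 surfaces and curves of genus 6}\label{sec:K3}
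The reference for this subsection is \cite{AK}. The smooth members of $|-2K_Y|$, modulo $\operatorname{Aut}Y=\mathfrak S_5$, form an open set $\cM_6^\circ\subset\cM_6$, and $\GP$ is the only divisor in its complement. Such a curve $C$ has Clifford index 2 and five $g^1_4$'s, cut by the five pencils of conics of $Y$. We put $\cR_6^\circ=\pi^{-1}\cM_6^\circ$.

Let $\varphi\colon X\to Y$ be the double cover. We identify $C$ with the fixed curve of $\iota$, of class $-\varphi^*K_Y$. The invariant part of $H^2(X,\bZ)$ is $\varphi^*\Pic Y$, and the anti-invariant part $T(C)$ is isometric to
\[
T=U^2\oplus E_8\oplus A_1^5,
\]
of signature $(2,15)$. Since $H^2(X,\bZ)$ is unimodular, $2T(C)^\vee=(1-\iota^*)H^2(X,\bZ)$.

We have $A_T=\bF_2^5$, and $q=-k/2$ on the vectors of weight $k$, that is, with $k$ nonzero coordinates. The weight is invariant under $O(A_T)=\mathfrak S_5$, and the vector of weight 5 is characteristic. There is an isomorphism $A_T\cong\Pic Y/2\Pic Y$, under which $w/2$ corresponds to $D$ when $(w+\varphi^*D)/2$ is integral; then $k\equiv D^2\pmod 4$. The elements of weights $1,2,3,4,5$ correspond respectively to the five classes $h$ of a line under a blow-down $Y\to\bP^2$, the roots of $K_Y^\perp$, the ten lines, the five conic classes, and $K_Y$.

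For $w\in T$ put $\Omega_w=\Omega\cap w^\perp$. Let $\Omega^\circ\subset\Omega$ be the complement of the $\Omega_w$ with $w^2=-2$, and of those with $w^2=-4$ and $w\in2T^\vee$.

\begin{thm}[Artebani--Kond\=o]\label{thm:AK}
The period map is an isomorphism $\cM_6^\circ\cong\Omega^\circ/O^+(T)$.
\end{thm}

In \cite{AK}, the surface $Y$ is allowed to have $(-2)$-curves, and only the hyperplanes of the first kind are removed. The two formulations agree. A $(-2)$-curve of $Y$ splits in $X$, and the difference of its two halves is a vector of the second kind. Conversely, if such a vector $w$ is algebraic, then $(w+\varphi^*D)/2$ is a $(-2)$-class orthogonal to $C$ for some root $D\in K_Y^\perp$, so $-K_Y$ is not ample.

\subsection{Noether--Lefschetz divisors}\label{sec:NL}
The \emph{type} of a primitive $w\in T$ with $w^2=-2n<0$ is the weight $k$ of $w^*$. Either $k=0$ or $k\equiv n\pmod4$, and all such pairs occur. By (L1) and (L2), the pair $(n,k)$ determines the $O^+(T)$-orbit of $w$.

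For $n\geq2$ and $(n,k)\neq(2,2)$, let $\cN_{n,k}\subset\cM_6$ be the closure of the image of $\Omega_w\cap\Omega^\circ$. It is an irreducible divisor, and its very general member satisfies $T(C)\cap\Pic X=\bZ w$. We also set $\cN_{2,2}=\GP$.

In type 5, the class $F=(C+w)/2$ is a line bundle with $F+\iota^*F=C$. Hence $\vartheta=F|_C$ is a theta-characteristic, independent of the sign of $w$.

\section{Periods of Prym curves of genus 6}\label{sec:periods}

We first read $JC[2]$ from the lattice $T(C)$. The next lemma is a topological form of the relation between $JC[2]$ and the Brauer group of a double cover (compare \cite[\S6]{vG}).

\begin{lem}\label{lem:rho}
For $C\in\cM_6^\circ$ there is a surjection $\rho\colon T(C)\to JC[2]$, locally constant in families, with kernel $2T(C)^\vee$. It satisfies $\langle\rho(y),\rho(y')\rangle\equiv y\cdot y'\pmod2$, and $\rho(w)=w|_C$ for $w\in T(C)\cap\Pic X$.
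\end{lem}
\begin{proof}
A 1-cycle $\gamma$ on $C$ bounds a 2-chain $\sigma$ on $X$, and $\sigma-\iota\sigma$ is an anti-invariant cycle. Its class is well defined modulo $(1-\iota^*)H^2(X,\bZ)$. This gives a homomorphism
\[
t\colon H_1(C,\bZ/2)\longrightarrow T(C)/2T(C)^\vee
\]
between vector spaces of dimension 12.

Let $\gamma,\gamma'$ be simple closed curves meeting transversally. Take for $\sigma,\sigma'$ immersed surfaces which leave $C$ along normal vector fields, in an equivariant tubular neighbourhood. For general choices, the surfaces $\sigma\cup\iota\sigma$ and $\sigma'\cup\iota\sigma'$ meet transversally, and their intersection points on $C$ are those of $\gamma\cap\gamma'$. The other intersection points are paired by $\iota$. Hence $t(\gamma)\cdot t(\gamma')\equiv\gamma\cdot\gamma'\pmod2$, so $t$ is an isometric isomorphism. We define $\rho$ by $t^{-1}$ and Poincar\'e duality: $\rho(y)$ is the flat bundle with holonomy $\gamma\mapsto(-1)^{y\cdot t(\gamma)}$.

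If $w$ is algebraic, give it a hermitian metric whose Chern form $\omega$ is anti-invariant. Then $\omega|_C=0$, and the holonomy of $w|_C$ along $\gamma$ is $\exp(\pm2\pi i\int_\sigma\omega)=(-1)^{w\cdot t(\gamma)}$.
\end{proof}

For $(C,\eta)\in\cR_6^\circ$ we put
\[
\Lambda(C,\eta)=\rho^{-1}(\eta^\perp)\subset T(C).
\]
Since $\cR_6$ is irreducible, $O^+(T)$ is transitive on the nonzero elements of $T/2T^\vee$. So we may mark $T(C)$ in such a way that $\eta=\rho(u)$, where $u,v$ is the standard basis of the first copy of $U$. Then $\Lambda(C,\eta)$ becomes
\[
\Lambda=\langle u,2v\rangle\oplus U\oplus E_8\oplus A_1^5.
\]
We have $\Lambda^\vee=T^\vee+\bZ\frac u2$, and therefore
\begin{equation}\label{eq:rho}
\rho^{-1}(\eta)=2\Lambda^\vee\setminus2T^\vee.
\end{equation}
Since $U(2)\oplus E_8\cong U\oplus D_8$ by \cite[Theorem 3.6.2]{Ni}, facts (L1) and (L2) apply to $\Lambda$.

The characteristic element $\kappa\in A_\Lambda=A_{U(2)}\oplus\bF_2^5$ is the vector of weight 5 of the second summand, and $A_\Lambda=\langle\kappa\rangle\oplus V$ with $V=\kappa^\perp$. On $V\cong\bF_2^6$, the form $q$ is nondegenerate with values in $\bZ/2$, and it has $3\cdot6+1\cdot10=28$ zeros. So it is the elliptic quadratic form, and the set
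\[
\cI=\{\ell\in A_\Lambda\setminus\{0\}\mid q(\ell)=0\}\subset V
\]
has 27 elements. It is classical (see \cite[\S9.1]{Dol}) that $O(A_\Lambda)=O(V)$ is $WE_6$, acting on $\cI$ as on the 27 lines, with orthogonal elements corresponding to incident lines. In particular:
\begin{itemize}
\item The stabilizer of $\ell\in\cI$ is $WD_5$. Its orbits on $\cI$ are $\{\ell\}$, the 10 other elements orthogonal to $\ell$, and the remaining 16.
\item The 36 vectors $r\in V$ with $q(r)=1$ form one orbit, that of the double-sixes. The stabilizer of $r$ is $\mathfrak S_6\times\bZ/2$. Its orbits on $\cI$ are the 15 elements orthogonal to $r$ and the remaining 12.
\end{itemize}

Each $\ell\in\cI$ defines an even overlattice $T_\ell\supset\Lambda$ of index two, with $T_\ell^\vee/\Lambda=\ell^\perp$ and $A_{T_\ell}=\ell^\perp/\ell$. We have $T=T_{\ell_0}$, where $\ell_0$ is the class of $v$. Let $\Gamma=O^+(\Lambda)$ and $\Gamma_0=\Gamma\cap O^+(T)$. The group $\Gamma_0$ is both the stabilizer of $\ell_0$ in $\Gamma$ and the stabilizer of $u\bmod 2T^\vee$ in $O^+(T)$.

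The period map $\cR_6^\circ\to\Omega^\circ/\Gamma_0$ is a map between irreducible normal finite covers of $\cM_6^\circ$ of the same degree $2^{12}-1$, hence an isomorphism. We regard $\cR_6^\circ$ as an open subset of $\Omega/\Gamma_0$ and consider the finite map of degree 27
\[
p\colon\Omega/\Gamma_0\longrightarrow\Omega/\Gamma .
\]
Its fiber over the class of $x\in\Omega$ is the quotient of $\cI$ by the stabilizer of $x$ in $\Gamma$. The element $\ell$ stands for the pair $\Lambda\subset T_\ell$ with period $x$.

\section{The tetragonal construction on periods}\label{sec:tetr}

In this section we compare $p$ with the Prym map.

\begin{lem}\label{lem:jac}
Let $R$ be a very general trigonal curve of genus $7$. There are a K3 surface $X_0$, with transcendental lattice $T_{X_0}$, and an injective homomorphism $\alpha\colon JR[2]\to\Hom(T_{X_0},\bQ/\bZ)$ such that $T(C_\mu)$ is Hodge isometric to $\ker\alpha(\mu)$ for every $\mu\neq0$.
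\end{lem}
\begin{proof}
Let $f\colon R\to\bP^1$ be the triple cover and $K=\bC(\bP^1)$. Each $C_\mu$ is very general, so its K3 surface $X_\mu$ has Picard group $\varphi^*\Pic Y$ and transcendental lattice $T(C_\mu)$. The pencil of conics which cuts the given $g^1_4$ defines a genus one fibration $X_\mu\to\bP^1$. It has no section, since all intersection numbers on $\Pic X_\mu$ are even.

The Jacobian fibration is a K3 surface \cite[Chapter 11]{Hu}, with Weierstrass equation $y^2=\xi^3+a_8\xi+a_{12}$, where $a_i\in H^0(\bP^1,\cO(i))$. Let $E/K$ be its generic fiber. The generic fiber of $C_\mu\to\bP^1$ is a torsor under $E[2]$, and the induced $E$-torsor is the generic fiber of $X_\mu$. The orbits of a nonzero $\tau\in E[2]$ divide the four points of this torsor into two pairs. Hence $R$ is the normalization of the curve $\xi^3+a_8\xi+a_{12}=0$, and $\xi$ is a section of $f^*\cO(4)$ of trace zero.

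Since $R$ is general, $f_*\cO_R=\cO\oplus\cO(-4)\oplus\cO(-5)$, so such a section is unique up to a scalar. Its characteristic polynomial gives back the Weierstrass equation. Thus all the $X_\mu$ have the same Jacobian fibration $X_0$, compatibly with the identification of $E[2]\setminus\{0\}$ with the generic point of $R$.

Let $c_\mu\in H^1(K,E[2])$ be the class of $C_\mu$. The map of Galois modules
\[
E[2]\longrightarrow\bigoplus_{\tau\neq0}E[2]/\langle\tau\rangle=\bF_2^3
\]
is split injective, with complement spanned by $(1,1,1)$. By Shapiro's lemma it induces an injection $H^1(K,E[2])\to H^1(\bC(R),\bZ/2)$. By the description of Recillas' construction in \S\ref{sec:prym}, this injection sends $c_\mu$ to $\mu$. So $\mu\mapsto c_\mu$ is additive, with $c_0=0$.

Let $\alpha(\mu)\in H^1(K,E)$ be the image of $c_\mu$. It is the class of $X_\mu$, so it is nonzero and lies in the Tate--Shafarevich group of $X_0$. This group is isomorphic to $\Br(X_0)=\Hom(T_{X_0},\bQ/\bZ)$, and the transcendental lattice of a torsor is Hodge isometric to the kernel of its class (\cite[Chapters 4--5]{Ca}; see also \cite{vG,MS}).
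\end{proof}

\begin{prop}\label{prop:tetr}
For a very general tetragonally related triple $(C_i,\eta_i,M_i)$, the three lattices $\Lambda(C_i,\eta_i)$ are Hodge isometric.
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:jac}. The classes $\alpha(\mu_i)$ have order two and sum zero. So any two of the lattices $T(C_i)\subset T_{X_0}$ have the same intersection $\Lambda'$, of index two in each. By symmetry, it suffices to prove that $\Lambda'=\Lambda(C_1,\eta_1)$.

First, $\Lambda'\subset T(C_1)$ is invariant under the monodromy of the family of all $(C_1,\eta_1,M_1)$. Indeed, at a very general point the Hodge isometry $T(C_1)_\bQ\cong T(C_2)_\bQ$ remains a Hodge isometry under parallel transport. By Lemma~\ref{lem:pm}, its transport along a loop is, up to sign, the given isometry with $T(C_2)_\bQ$ or with $T(C_3)_\bQ$. Both define the same $\Lambda'$.

Mark $T(C_1)$ as in Section~\ref{sec:periods}, with period $x$, and let $\beta\colon T\to\bZ/2$ have kernel $\Lambda'$. Let $\delta\in\Lambda$ satisfy $\delta^2=-2$, and let $s_\delta$ be its reflection. By Theorem~\ref{thm:AK}, a general path from $x$ to $s_\delta x$ gives a loop in $\cM_6^\circ$ with monodromy $\pm s_\delta$. This loop fixes $\eta_1$, because $\delta\cdot u$ is even. It fixes $M_1$, because $s_\delta$ is trivial on $A_T$ and the five conic classes are distinct modulo 2. Hence $\beta\circ s_\delta=\beta$, which gives $\beta(\delta)=0$ whenever $\delta\cdot T=\bZ$.

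Let $u',v'$ be the standard basis of the second copy of $U$. For $z\in\Lambda$ orthogonal to $u'$ and $v'$, the above applies to
\[
\delta_z=z+u'-(1+z^2/2)\,v'.
\]
These vectors generate $\Lambda$. Indeed, if $z_1$, $z_2$ and $z_1+z_2$ are roots of $E_8$, then $u'=\delta_{z_1}+\delta_{z_2}-\delta_{z_1+z_2}$, and $v'=u'-\delta_0$. So $\Lambda\subset\Lambda'$, and both have index two in $T$.
\end{proof}

\begin{cor}\label{cor:fibers}
There is an open immersion $j\colon p(\cR_6^\circ\setminus\cQ)\to\cA_5$ such that $\cP_6=j\circ p$ on $\cR_6^\circ\setminus\cQ$. If $\cE\subset\cR_6$ is an irreducible divisor other than $\cQ$ and $\pi^{-1}\GP$, then $j$ and the period map identify $\cP_6'$ with $p$ over a neighbourhood of the general point of $\cP_6(\cE)$.
\end{cor}
\begin{proof}
The incidence graph of the 27 lines is connected, so $p$ is constant on a very general fiber of $\cP_6$ by Proposition~\ref{prop:tetr}. Both maps have degree 27. Hence $\cP_6=j\circ p$ for a birational map $j\colon\Omega/\Gamma\dashrightarrow\cA_5$.

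The map $p$ is finite and surjective between normal varieties. It is therefore open, and by going-down a rational function is regular at $p(y)$ as soon as its pullback is regular at $y$. So $j$ is regular on the open set $p(\cR_6^\circ\setminus\cQ)$. It has finite fibers there, and Zariski's main theorem shows that it is an open immersion.

Finally, $\cP_6'$ is finite over the general point of any divisor. Near such a point of the image of $j$, both $\cP_6'$ and $p$ are the normalization in the function field of $\cR_6$.
\end{proof}

On a general fiber, the tetragonal relation is orthogonality in $\cI$, since this is the only $WE_6$-invariant relation of valency 10.

\section{Monodromy argument}\label{sec:mon}

Let $w\in\Lambda$ be primitive with $w^2=-2n<0$. In this section $w^*$ is taken in $A_\Lambda$, and $Z_w\subset\Omega/\Gamma$ denotes the image of $\Omega_w$. We call $w$ \emph{reflective} if its reflection $s_w$ preserves $\Lambda$. This means that $w/n\in\Lambda^\vee$, so it happens exactly when $n=1$, or $n=2$ and $w^*\neq0$.

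\begin{prop}\label{prop:mon}
If $w$ is not reflective, the general fiber of $p$ over $Z_w$ is $\cI$, and the monodromy group is the stabilizer of $w^*$ in $O(A_\Lambda)=WE_6$.
\end{prop}
\begin{proof}
An element of $\Gamma$ which sends a very general $x\in\Omega_w$ into $\Omega_w$ lies in $\Gamma_w=\{g\in\Gamma\mid gw=\pm w\}$. If it fixes $x$, then it fixes $\Omega_w$ pointwise, so it is $\pm1$ or $\pm s_w$. The second case is excluded.

Hence, over a dense Zariski open subset of $Z_w$, the map $\Omega_w\to Z_w$ is a connected unramified Galois cover with group $\Gamma_w/\pm1$. On this cover, $p$ becomes the trivial cover with fiber $\cI$. The monodromy group is thus the image of $\Gamma_w$ in $O(A_\Lambda)$, and it fixes $w^*$.

Conversely, an isometry of $A_\Lambda$ fixing $w^*$ lifts to some $g\in\Gamma$ by (L1). By (L2) there is $g'\in\widetilde O^+(\Lambda)$ with $g'gw=w$. Then $g'g$ is a lift in $\Gamma_w$.
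\end{proof}

Next we identify the points of the fiber.

\begin{lem}\label{lem:dict}
Let $w$ be non-reflective, $x\in\Omega_w$ very general and $\ell\in\cI$. The point of $\Omega/\Gamma_0$ defined by $(x,\ell)$ is a very general point of a component of:
\begin{enumerate}
\item $\cN^e_{n,0}$, if $w^*=0$;
\item $\cL_n$, if $b(w^*,\ell)\neq0$;
\item $\cN^o_{n/4,0}$, if $w^*=\ell$ and $n\neq4$;
\item $\cN^e_{n,5}$, if $w^*=\kappa$, and $\cN^o_{n,5}$, if $w^*=\kappa+\ell$;
\item $\pi^{-1}\cN_{n,k}$ with $1\leq k\leq4$ and $k\equiv n\pmod 4$, if $w^*\in\ell^\perp\setminus\langle\kappa,\ell\rangle$.
\end{enumerate}
If $w^*=\ell$ and $n=4$, the point lies outside $\cR_6^\circ$. Each divisor named in the list is irreducible.
\end{lem}
\begin{proof}
After acting by $\Gamma$ we may assume that $T_\ell=T$. Since $2T\subset\Lambda$, the vector $w$ is primitive in $T$ unless $w^*=\ell$. In that case $w/2$ is primitive in $T$ and lies outside $\Lambda$. So $\langle\rho(w/2),\eta\rangle=1$ and $w/2$ has type 0, which gives (3). For $n=4$ we have $(w/2)^2=-2$, so $x\notin\Omega^\circ$.

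If $w^*=0$, then $w\in\Lambda\setminus2\Lambda^\vee$, so $\rho(w)\in\eta^\perp\setminus\{0,\eta\}$. If $b(w^*,\ell)\neq0$, then $w\in2\Lambda^\vee\setminus2T^\vee$, so $\rho(w)=\eta$ by \eqref{eq:rho}. This gives (1) and (2). In the other cases $w\in2T^\vee$, and the type of $w$ is the weight of the image of $w^*$ in $A_T=\ell^\perp/\ell$. It is 5 exactly when $w^*\in\{\kappa,\kappa+\ell\}$. This gives (5), and also (4) except for the parities.

Conversely, consider a very general point of a component of some $\pi^{-1}\cN_{m,k}$, with $(m,k)\neq(2,2)$. It comes from a pair $(w,\ell)$, where $w$ generates $\Lambda\cap\Pic X$. The computation above is valid for reflective vectors too, and shows that $w$ is reflective only on $\cL_2$. By (L1), (L2) and the description of the orbits on $\cI$, the pairs $(w,\ell)$ with given $n$ which satisfy any one of the listed conditions form a single $\Gamma$-orbit. So each condition defines an irreducible divisor.

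It remains to find the parities in (4). Let $w\in T$ have type 5, and put $Q(y)=(y^2+y\cdot w)/2\bmod2$ for $y\in T$. Since $w/2$ is characteristic in $A_T$, the form $Q$ vanishes on $2T^\vee$. It descends to a quadratic form on $JC[2]$ whose polar form is the Weil pairing. Similarly, $w^*=\kappa$ if and only if $Q$ vanishes on $2\Lambda^\vee$, that is, $Q(\eta)=0$.

By \cite{Mu}, the function $Q_\vartheta(\eta)=h^0(\vartheta)+h^0(\vartheta\otimes\eta)\bmod2$ is a quadratic form with the same polar form, and it is constant in families. As the divisor $\{Q(\eta)=0\}$ is irreducible, the linear form $Q+Q_\vartheta$ is constant on the nontrivial zeros of $Q$. These zeros include a triple $\eta,\eta',\eta\otimes\eta'$, so the constant is 0. They also span $JC[2]$, so $Q=Q_\vartheta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
At a very general point of the irreducible divisor $\cL_2$ we have $w^2=-4$ and $b(w^*,\ell_0)\neq0$. Then $s_w$ lies in $\Gamma$ and sends $\ell_0$ to $\ell_0+w^*$, so it does not lie in $\Gamma_0$. Thus $p$ is ramified along $\cL_2$. On the other hand, $\cP_6$ is a local isomorphism at the general point of any divisor other than $\cQ$, since extra automorphisms occur only in codimension at least two. Corollary~\ref{cor:fibers} forces $\cL_2=\cQ$.

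By the same corollary, we can replace $\cP_6'$ by $p$ for all the other divisors in the statement. If $w^*\neq0$, then $q(w^*)=-n/2$; also $q(\kappa)=-1/2$ in $\bQ/2\bZ$. The six orbits of $WE_6$ on $A_\Lambda$ are therefore the following, where $\ell\in\cI$ and $r\in V$ has $q(r)=1$:
\[
\begin{array}{c|cccccc}
w^*&0&\kappa&\ell&\kappa+\ell&r&\kappa+r\\\hline
n\bmod4&\text{any}&1&0&1&2&3\\
\text{stabilizer}&WE_6&WE_6&WD_5&WD_5&\mathfrak S_6\times\bZ/2&\mathfrak S_6\times\bZ/2
\end{array}
\]
By Proposition~\ref{prop:mon}, the stabilizer is the monodromy group over $Z_w$. Its orbits on $\cI$ give the components of $p^{-1}(Z_w)$ and their degrees, and Lemma~\ref{lem:dict} names them. The first two columns give $\cN^e_{n,0}$ and $\cN^e_{n,5}$. The last four give the rows of Theorem~\ref{thmB}. There are no further components, because $\cP_6^{-1}(\cZ_n)$ has pure codimension one ($\cA_5$ is $\bQ$-factorial) and $\cP_6$ contracts no divisor.

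For $n=4$, the component of degree one does not meet $\cR_6^\circ$. It is not $\pi^{-1}\GP$, which has degree 15. So it is a boundary divisor which is not contracted, namely $\Delta_0^{\rm ram}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
On $\cN_{5,5}$, the class $F=(C+w)/2$ has $F^2=0$ and $F\cdot C=5$. Hence $h^0(F)\geq2$, while $h^0(F-C)=0$ because $(F-C)\cdot C<0$. So $h^0(\vartheta)\geq2$, with equality since $C$ has Clifford index 2. Thus $\cN^o_{5,5}$ is contained in the irreducible divisor $\cT_6^o$, and equals it. It follows that $\cZ=\cZ_5$. Comparing degrees with \eqref{eq:LNRS}, we get $\cD=\cN_{5,1}$ and $\cL=\cL_5$.

A vector of square $-10$ is primitive, and it has type 0 exactly when $w|_C\neq\cO_C$. This proves (1). On a very general member of $\cN_{5,0}$ the class $w$ is unique up to sign, so $\pi|_\cL$ is birational onto its image.

Let $(C,\eta)$ be as in (2). Write $\Sigma+\iota\Sigma\sim4\varphi^*h$ for the preimage of the quartic. Then $w=\Sigma-2\varphi^*h$ is anti-invariant, $w^2=-2-16+8=-10$ and $w|_C=\eta$. So $(C,\eta)\in\cL$.

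Conversely, let $(C,\eta)\in\cL$ be very general, and let $h$ define any of its five plane models. Since $w$ has type 0, we have $T(C)^\vee\cap\bQ w=\bZ w$, and so $\Pic X=\varphi^*\Pic Y\oplus\bZ w$. The class $2\varphi^*h+w$ has square $-2$ and positive degree, so it contains an effective divisor $\Sigma$. We claim that $\Sigma$ is irreducible and reduced.

Let $\varphi^*D+mw$ be the class of a component, and put $e=-K_Y\cdot D>0$. Then $2D^2-10m^2\geq-2$, and the Hodge index theorem gives
\[
e^2\geq5D^2\geq25m^2-5 .
\]
So $e\geq5$ if $m\neq0$. Counted with multiplicities, the numbers $e$ add up to 6 and the numbers $m$ add up to 1. Hence exactly one component has $m\neq0$, and it has multiplicity one and $m=1$. Suppose that $e=5$ for this component. Then $4\leq D^2\leq5$ and $D^2\equiv e\pmod2$, so $D^2=5$ and $D=-K_Y$. The residual class $\varphi^*(2h+K_Y)$ would be effective, which is impossible since $h\cdot(2h+K_Y)=-1$. So $e=6$, which proves the claim.

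Thus $\Sigma$ is a smooth rational curve, different from $\iota\Sigma$, and $\Sigma+\iota\Sigma\sim4\varphi^*h$. Its image in $\bP^2$ is a quartic which misses the four singular points of the sextic. This quartic cuts the divisor $2\Sigma|_C$, and $\Sigma|_C-2h|_C\sim w|_C=\eta$.
\end{proof}

\begin{rem}
The first divisors of the list have simple projective descriptions. Suppose that a smooth rational curve in $Y$, of anticanonical degree $e\leq3$, is everywhere tangent to $C$. It splits in $X$, and the difference of the two halves has square $-4-2e$. For $e=1,2,3$ we obtain the divisor $\cN_{3,3}$ of cuspidal plane sextics, the divisor $\cN_{4,4}$ of curves with a $g^1_4$ of the form $|2x+2y|$, and $\cN_{5,1}=\cD$. For example, $\cP_6$ has degree 15 on covers of cuspidal sextics. The degree one statement for $n=4$ recovers the generic injectivity of the Prym map for double covers of genus 5 curves with two branch points \cite{NO}.
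\end{rem}

\section{Arbitrary divisors in $\cM_6$}\label{sec:conv}

Let $B\subsetneq\cM_6$ be an irreducible closed subvariety of positive dimension which meets $\cM_6^\circ$ and is contained in no $\cN_{n,k}$. Let $\overline B$ be the closure of $B\cap\cM_6^\circ$ in $\Omega/O^+(T)$, and let $S\subset\Omega$ be an irreducible analytic component of its preimage. The other components are the translates of $S$ by $O^+(T)$. Put
\[
G=\{g\in O^+(T_\bQ)\mid gS=S\},\qquad G_0=G\cap O^+(T).
\]
Fix a very general $x\in S$. It is orthogonal to no nonzero vector of $T$, and for $g\in O^+(T_\bQ)$ it lies in $gS$ only if $g\in G$.

\begin{lem}\label{lem:finite}
The set of lattices $G\cdot T=\{gT\mid g\in G\}$ is finite.
\end{lem}
\begin{proof}
By Zarhin \cite{Za}, the endomorphisms of the Hodge structure $(T_\bQ,x)$ form a totally real or CM field. In the totally real case, the Hodge group is the special orthogonal group over that field. The degree of the field divides 17, and degree 17 would make the Hodge group trivial. So the Hodge group is the simple group $SO(T_\bQ)$.

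The monodromy group of a smooth dense open subset of $B$ is contained in $G_0$. It is infinite, since a quasi-projective variety has no nonconstant holomorphic map to the bounded domain $\Omega$. The identity component of its Zariski closure is normal in the Hodge group, by the theorem of Deligne and Andr\'e \cite[Theorem 1]{An}. So the Zariski closure of $G_0$ contains $SO(T_\bQ)$.

The stabilizer of $S$ in $O^+(T_\bR)$ is a closed subgroup. Its Lie algebra is normalized by $G_0$, hence is an ideal of $\mathfrak{so}(2,15)$. This ideal is proper because $S\neq\Omega$, so it is zero. Thus $G$ is discrete and acts properly discontinuously on $\Omega$. By Lemma~\ref{lem:pm}, there is a neighbourhood $N\subset S$ of $x$ whose translates by $G/\pm1$ are pairwise disjoint.

Consider the volume on $S$ induced by the invariant K\"ahler metric of $\Omega$. The map $S/G_0\to\overline B$ is generically injective, and $\overline B$ has finite volume. Indeed, by the Schwarz lemma, the metric is bounded by a Poincar\'e metric near the boundary of a normal crossings compactification of a smooth open subset. The sets $gN$, for $g\in G_0\backslash G$, have disjoint images in $S/G_0$, all of the same positive volume. Hence $[G:G_0]<\infty$.
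\end{proof}

\begin{prop}\label{prop:three}
There is a component $\cE$ of $\pi^{-1}B$ such that the points of a general fiber of $\cP_6|_\cE$ are pairwise orthogonal in $\cI$. In particular, $\deg(\cP_6|_\cE)\leq3$.
\end{prop}
\begin{proof}
The second assertion follows from the first, since no four of the 27 lines meet pairwise. No component of $\pi^{-1}B$ lies in $\cQ=\cL_2$, so by Corollary~\ref{cor:fibers} we may replace $\cP_6$ by $p$.

Suppose that the first assertion fails for every component $\cE$, and let $\overline\cE$ be its closure in $\Omega/\Gamma_0$. The non-orthogonal pairs in $\cI$ define a correspondence on $\Omega/\Gamma_0$ whose two projections are finite. So the points of $\overline\cE$ which correspond to some point of $\overline\cE$ form a closed subset. By assumption it is all of $\overline\cE$. We deduce the following property.

\smallskip
\noindent$(*)$ \emph{For every $L\in G\cdot T$ and every $y\in L\setminus2L^\vee$, there is $L'\in G\cdot T$ such that}
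\[
L'\not\subset L,\qquad 2(L'\setminus L)\subset y+2L^\vee,\qquad 2L'^\vee\subset L .
\]

It is enough to treat $L=T$. Let $C$ be the curve with period $x$, let $\eta=\rho(y)$, and put $\Lambda_y=\Lambda(C,\eta)$. The point $(C,\eta)$ lies on some $\cE$. So there is an even overlattice $T'\supset\Lambda_y$ of index two, whose class in $A_{\Lambda_y}$ is not orthogonal to that of $T$, such that $(T',x)$ defines a point of $\overline B$.

Write $T'=gT$ with $g\in O^+(\Lambda_y)$. Then $g^{-1}x\in g'S$ for some $g'\in O^+(T)$. By the choice of $x$ we get $gg'\in G$, and so $T'=gg'T\in G\cdot T$. Non-orthogonality gives $T'\setminus T\subset\Lambda_y^\vee\setminus T^\vee=\frac y2+T^\vee$. Finally, $2T'^\vee\subset2\Lambda_y^\vee\subset T$. This proves $(*)$.

Now let $L_0=T$, and obtain $L_1$ from $(*)$ with any $y$. Given $L_{i-1}$ and $L_i$, choose $y_i\in L_i\setminus L_{i-1}$. Since $2L_i^\vee\subset L_{i-1}$, the whole coset $y_i+2L_i^\vee$ lies in $L_i\setminus L_{i-1}$. Applying $(*)$ to $(L_i,y_i)$, we obtain $L_{i+1}\in G\cdot T$ with
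\[
2(L_{i+1}\setminus L_i)\subset L_i\setminus L_{i-1}.
\]
By induction $2^{i-1}y_i\in L_1\setminus T$, so $y_i$ has order exactly $2^i$ in $T_\bQ/T$. But by Lemma~\ref{lem:finite}, the lattices $L_i$ generate a finite subgroup of $T_\bQ/T$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
If $B$ is not one of the $\cN_{n,k}$, then $d(B)\leq3$ by Proposition~\ref{prop:three}. By Theorems~\ref{thmB} and~\ref{thm:prym}, the number $d(\cN_{n,k})$ is $1$ for $k=0,5$, is $10$ for $k=1,4$, and is $15$ for $k=2,3$. It remains to realize the values 3 and 2.

Over the trigonal locus of $\cM_7$, the monodromy group of $JR[2]$ is $Sp_{14}(\bF_2)$. Indeed, it is transitive on nonzero vectors, because the pairs $(C,M)$ form an irreducible family. It also contains the transvection of an irreducible one-nodal trigonal curve, and hence all transvections.

Let $H$ be a very general hyperplane section of the trigonal locus, in some projective embedding. Let $B$ be the closure of the set of curves $C_\mu$ with $R\in H$. The triples $(R,\mu,\nu)$, with $\mu,\nu$ spanning an isotropic plane, form an irreducible variety. By Bertini's theorem so do those with $R\in H$, and hence $\pi^{-1}B$ is an irreducible divisor. Its general point belongs to a tetragonally related triple contained in $\pi^{-1}B$. Since $B$ contains a very general curve, it is none of the $\cN_{n,k}$. So $d(B)=3$.

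For the value 2, take a very general pair $(R_0,\theta_0)$ in the variety of trigonal curves $R$ of genus 7 with an odd theta-characteristic $\theta$. Let $H$ be a very general hyperplane section of this variety through that point. Let $B$ be the closure of the set of curves $C_\mu$ with $(R,\theta)\in H$ and $Q_\theta(\mu)=1$, where $Q_\theta$ is the quadratic form of $\theta$. Each nonzero class in $\mu^\perp/\mu$ has exactly one representative $\nu$ with $Q_\theta(\nu)=1$. By Witt's theorem the group $O(Q_\theta)$ is transitive on these pairs $(\mu,\nu)$, so Bertini's theorem again shows that $\pi^{-1}B$ is irreducible. It contains the members of the triple defined by $\mu$ and $\nu$. By Proposition~\ref{prop:three}, we get $d(B)=2$ provided that the third curve $C_{\mu+\nu}$ does not lie in $B$ in general.

We check this at $(R_0,\theta_0)$. By Lemmas~\ref{lem:jac} and~\ref{lem:pm}, distinct nonzero points of $JR_0[2]$ give non-isomorphic curves. As $Q_{\theta_0}(\mu+\nu)=0$, the finitely many triples $(R',\theta',\mu')$ with $Q_{\theta'}(\mu')=1$ and $C_{\mu'}\cong C_{\mu+\nu}$ all have $(R',\theta')\neq(R_0,\theta_0)$. The hyperplane section $H$ avoids these pairs. The map $(R',\theta',\mu')\mapsto C_{\mu'}$ is finite over a neighbourhood of the very general curve $C_{\mu+\nu}$, so $C_{\mu+\nu}\notin B$.
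\end{proof}

\begin{thebibliography}{LNRS}

\bibitem[An]{An} Y. Andr\'e, \emph{Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. 82 (1992), 1--24.

\bibitem[AK]{AK} M. Artebani and S. Kond\=o, \emph{The moduli of curves of genus six and K3 surfaces}, Trans. Amer. Math. Soc. 363 (2011), 1445--1462.

\bibitem[Be]{Be} A. Beauville, \emph{Prym varieties and the Schottky problem}, Invent. Math. 41 (1977), 149--196.

\bibitem[Ca]{Ca} A. C\u{a}ld\u{a}raru, \emph{Derived categories of twisted sheaves on Calabi--Yau manifolds}, Ph.D. thesis, Cornell University, 2000.

\bibitem[Dol]{Dol} I. Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge University Press, 2012.

\bibitem[Do]{Do} R. Donagi, \emph{The fibers of the Prym map}, Contemp. Math. 136 (1992), 55--125.

\bibitem[DS]{DS} R. Donagi and R. Smith, \emph{The structure of the Prym map}, Acta Math. 146 (1981), 25--102.

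\bibitem[EY]{EY} B. Edixhoven and A. Yafaev, \emph{Subvarieties of Shimura varieties}, Ann. of Math. 157 (2003), 621--645.

\bibitem[FGSV]{FGSV} G. Farkas, S. Grushevsky, R. Salvati Manni and A. Verra, \emph{Singularities of theta divisors and the geometry of $\cA_5$}, J. Eur. Math. Soc. 16 (2014), 1817--1848.

\bibitem[vG]{vG} B. van Geemen, \emph{Some remarks on Brauer groups of K3 surfaces}, Adv. Math. 197 (2005), 222--247.

\bibitem[GHS]{GHS} V. Gritsenko, K. Hulek and G. K. Sankaran, \emph{Abelianisation of orthogonal groups and the fundamental group of modular varieties}, J. Algebra 322 (2009), 463--478.

\bibitem[Hu]{Hu} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem[LNR]{LNR} M. Lahoz, J. C. Naranjo and A. Rojas, \emph{Geometry of Prym semicanonical pencils and an application to cubic threefolds}, arXiv:2106.08683.

\bibitem[LNRS]{LNRS} M. Lahoz, J. C. Naranjo, A. Rojas and I. Spelta, \emph{Monodromy of the Prym map and semicanonical pencils in genus 6}, arXiv:2407.13443.

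\bibitem[MR]{MR} C. Maestro P\'erez and A. Rojas, \emph{The divisors of Prym semicanonical pencils}, arXiv:2103.01687.

\bibitem[MS]{MS} R. Meinsma and E. Shinder, \emph{Derived equivalence for elliptic K3 surfaces and Jacobians}, Int. Math. Res. Not. 2024, no. 13, 10139--10164.

\bibitem[Mu]{Mu} D. Mumford, \emph{Theta characteristics of an algebraic curve}, Ann. Sci. \'Ecole Norm. Sup. 4 (1971), 181--192.

\bibitem[NO]{NO} J. C. Naranjo and A. Ortega, with A. Verra, \emph{Generic injectivity of the Prym map for double ramified coverings}, arXiv:1708.06512.

\bibitem[Ni]{Ni} V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980), 103--167.

\bibitem[Re]{Re} S. Recillas, \emph{Jacobians of curves with $g^1_4$'s are the Prym's of trigonal curves}, Bol. Soc. Mat. Mexicana 19 (1974), 9--13.

\bibitem[Za]{Za} Yu. Zarhin, \emph{Hodge groups of K3 surfaces}, J. Reine Angew. Math. 341 (1983), 193--220.

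\end{thebibliography}

\end{document}
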